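\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[enableskew,vcentermath]{youngtab}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\sh}{{\lambda/\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RotSE}{\operatorname{rot}_{\mathrm{SE}}}
\newcommand{\RotNW}{\operatorname{rot}_{\mathrm{NW}}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\pro}{pro}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

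\title[Cyclic Descents via Content Words]{Cyclic Descents for Skew Tableaux via Content Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adin, Reiner, and Roichman showed that the descent set on standard Young tableaux of a skew shape has a cyclic extension exactly when the shape is not a connected ribbon. Huang made the extension explicit by composing promotion with two rotation operators, and verified it by a long analysis of promotion paths.

We give a short, self-contained proof of Huang's theorem, for the same map and the same shapes. Writing a tableau as its word of contents, we show that a rotation is a cyclic shift of the ascents and descents of one suffix, followed by a partial demotion. The theorem then reduces to an identity about three consecutive letters. The proof also gives a rule for reading the cyclic descent set directly from the word.
\end{abstract}

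\maketitle

\section{Introduction}

A permutation $\pi$ of $[n]=\{1,\ldots,n\}$ has a descent at $i<n$ when $\pi(i)>\pi(i+1)$. Cellini \cite{Cel} added a descent at $n$ when $\pi(n)>\pi(1)$. With this convention, shifting the values $\pi(1),\ldots,\pi(n)$ cyclically shifts the descent set modulo $n$.

Now let $\sh$ be a skew shape with $n\ge 1$ cells, drawn in English notation, and let $\SYT(\sh)$ be its set of standard Young tableaux. The \emph{descent set} $\Des(T)$ of such a tableau consists of those $i\in[n-1]$ for which $i+1$ lies in a lower row than $i$. The analogue of Cellini's construction is the following.

\begin{defn}[{\cite[Definition 2.1]{ARR}}]
A function $\cDes:\SYT(\sh)\to 2^{[n]}$ and a permutation $\phi$ of $\SYT(\sh)$ form a \emph{cyclic descent map} if every $T$ satisfies
\begin{itemize}
\item (Extension) $\cDes(T)\cap[n-1]=\Des(T)$;
\item (Equivariance) $\cDes(\phi T)=\cDes(T)+1$ modulo $n$;
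\item (Non-Escher) $\cDes(T)$ is neither $\emptyset$ nor $[n]$.
\end{itemize}
\end{defn}

Rhoades \cite{Rho} found such a map for rectangles with both sides longer than $1$, taking $\phi$ to be promotion, $\pro$. Further families were treated by Elizalde and Roichman \cite{ER} and by Adin, Elizalde, and Roichman \cite{AER}. Adin, Reiner, and Roichman \cite{ARR} then proved that a cyclic descent map exists unless $\sh$ is a \emph{connected ribbon}, that is, connected and free of $2\times2$ squares. Their argument rests on Postnikov's positivity theorem for toric Schur polynomials \cite{Pos} and gives no explicit map.

Huang supplied one. He introduced two operators $\RotSE$ and $\RotNW$, recalled in Section~\ref{sec:rot}, and proved the following.

\begin{thm}[Huang \cite{Hua}]\label{thm:main}
If $\sh$ is not a connected ribbon, then $\RotSE$ and $\RotNW$ are permutations of $\SYT(\sh)$, and a cyclic descent map is given by
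\[
\phi=\RotNW^{-1}\circ\pro\circ\RotSE,\qquad
\cDes(T)=\begin{cases}\Des(T)\cup\{n\}&\text{if }1\in\Des(\phi T),\\ \Des(T)&\text{otherwise.}\end{cases}
\]
\end{thm}

The proof in \cite{Hua}, which is the only constructive one we know of, classifies the shapes on which a rotation acts and inverts the rotation by means of balance points. It then locates the endpoints of successive promotion paths in each configuration. In this paper we prove Theorem~\ref{thm:main} without any of these steps.

Here is the idea. Encode a tableau by the contents of the cells holding $1,\ldots,n$. The entries on which $\RotSE$ acts become the longest suffix in which every letter is a new maximum or a new minimum. We call such a word a \emph{spiral}. We show that $\RotSE$ shifts the ascents and descents of this spiral cyclically, and then performs a jeu de taquin slide. A spiral remains a spiral when its first two letters are exchanged, and this makes $\RotSE$ invertible. The cyclic shift carries the last descent of the word to the front of the spiral. From there, an identity on three consecutive letters carries it across the rest of the word, which is what equivariance requires.

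The construction is Huang's, as are the statements that the rotations are bijective, preserve the inner descents, and act on disjoint sets of entries. We reprove these, and take only the definitions from \cite{Hua} as given. The strategy of comparing two sliding paths that cannot cross goes back to Rhoades \cite{Rho}; Lemma~\ref{lem:transport} is its counterpart for words. Content words are classical \cite{BJS}, and the description of slides by involutions is due to Haiman \cite{Hai} and Malvenuto and Reutenauer \cite{MR}. That description is the only result we quote. The new ingredients are the factorization in Proposition~\ref{prop:factor} and its uses in Propositions~\ref{prop:inverse} and~\ref{prop:ends}.

Section~\ref{sec:prelim} sets up content words, and Section~\ref{sec:rot} treats the rotations. Section~\ref{sec:disc} states a direct rule for $\cDes$, with an example. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conc} contains closing remarks.

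\section{Preliminaries}\label{sec:prelim}

\subsection{Content Words}

The cell in row $r$ and column $s$ has \emph{content} $s-r$. For $T\in\SYT(\sh)$, let $T_i$ be the content of the cell containing $i$. Entries increase along diagonals, so $T$ is determined by its \emph{word} $T_1\cdots T_n$. The \emph{signs} of $T$ are
\[
\eps_i(T)=\sgn(T_{i+1}-T_i),\qquad 1\le i\le n-1,
\]
and the signs of any other word are defined in the same way.

\begin{lem}\label{lem:words}
Let $T\in\SYT(\sh)$.
\begin{enumerate}[label=(\alph*)]
\item Between two occurrences of a letter $c$ in $T$, both $c-1$ and $c+1$ occur. In particular, letters at most two positions apart are distinct.
\item We have $i\in\Des(T)$ if and only if $\eps_i(T)=-1$. The cells of $i$ and $i+1$ are adjacent if and only if $|T_{i+1}-T_i|=1$.
\item The contents in each connected component of $\sh$ form an interval, and any two of these intervals are at distance at least $2$.
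\end{enumerate}
\end{lem}

\begin{proof}
Call two cells comparable if one is weakly northwest of the other. The rectangle spanned by two comparable cells lies in $\sh$, and its other entries lie between their two entries. Of two incomparable cells, one is strictly northeast of the other, and its content is larger by at least $2$.

Two cells of content $c$ thus span a square, which gives (a). If the cells of $i$ and $i+1$ are comparable, then $i+1$ is the southern or eastern neighbor of $i$; together with the incomparable case, this gives (b). Finally, adjacent cells have consecutive contents, and cells in different components are incomparable, which gives (c).
\end{proof}

By (c), each letter belongs to a well-defined component.

\subsection{Promotion and Demotion}

For $i\in[n-1]$, let $\tau_i$ exchange the letters $T_i$ and $T_{i+1}$ if they differ by at least $2$, and fix $T$ otherwise. By Lemma~\ref{lem:words}(b), this is the usual involution of $\SYT(\sh)$ that exchanges the entries $i$ and $i+1$ unless they are adjacent. Clearly $\tau_i$ and $\tau_j$ commute when $|i-j|\ge2$. We compose from right to left, and empty products are the identity.

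We use the following standard fact \cite[Section 2]{Sta}. The tableau $\tau_{n-1}\cdots\tau_j T$ arises from $T$ by a \emph{slide}: delete $j$, exchange the hole with the smaller of its southern and eastern neighbors until it has neither, subtract $1$ from the entries greater than $j$, and write $n$ in the hole. The case $j=1$ is \emph{demotion}, and \emph{promotion} is its inverse:
\[
\dem=\tau_{n-1}\cdots\tau_1,\qquad \pro=\tau_1\cdots\tau_{n-1}.
\]

\begin{lem}\label{lem:three}
For $1\le i\le n-2$, we have $\eps_i(\tau_{i+1}T)=\eps_{i+1}(\tau_iT)$.
\end{lem}

\begin{proof}
Let $x,y,z$ be the distinct letters $T_i,T_{i+1},T_{i+2}$. If $\tau_{i+1}$ exchanges $y$ and $z$, the left side is $\sgn(z-x)$. If not, it is $\sgn(y-x)$, which again equals $\sgn(z-x)$ because $y$ and $z$ are consecutive integers different from $x$. In the same way, the right side is $\sgn(z-x)$.
\end{proof}

Applying the lemma to $\tau_{i+1}\cdots\tau_{n-1}T$, and noting that $\tau_j$ affects only positions $j$ and $j+1$, we recover the familiar identity
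\begin{equation}\label{eq:pro}
\eps_{i+1}(\pro T)=\eps_i(T),\qquad 1\le i\le n-2.
\end{equation}

\subsection{Reverse}

Turning $T$ through $180^\circ$ and replacing each entry $i$ by $n+1-i$ gives its \emph{reverse} $T^\rev$. Up to an additive constant, the word of $T^\rev$ is $(-T_n,\ldots,-T_1)$. Hence
\[
\eps_i(T^\rev)=\eps_{n-i}(T),\qquad \tau_i(T^\rev)=(\tau_{n-i}T)^\rev,\qquad \dem(T^\rev)=(\pro T)^\rev.
\]

\section{Rotation}\label{sec:rot}

\subsection{Southeast Rotation}

The \emph{southeast boundary} of $\sh$ consists of the last cell of each diagonal. We order it from southwest to northeast, that is, by content. An \emph{exterior corner} is a cell with no southern and no eastern neighbor.

\begin{defn}[{\cite[Section 3.1]{Hua}}]\label{def:rot}
Given $T\in\SYT(\sh)$, take the least $m$ such that the entries $m,\ldots,n$ lie on the southeast boundary, lie in one component, and first decrease and then increase when read from southwest to northeast. (Either phase may be trivial.) Call their cells the \emph{candidate cells}, and let $Y$ be the cell of $m$.

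Let $X$ be the exterior corner weakly due south or due east of $Y$. If $Y$ has both a southern and an eastern neighbor there are two of these, and $X$ is the one that lies along the boundary from $Y$ to the cell of $n$. To form $\RotSE(T)$, put $n$ in $X$, and put $m,\ldots,n-1$ in the other candidate cells without changing their southwest-to-northeast order.
\end{defn}

We now translate this definition into words.

\begin{defn}
A nonempty word is a \emph{spiral} if its letters belong to one component and each letter is either greater than all earlier letters or smaller than all earlier letters. The \emph{tail} of $T$ is its longest suffix that is a spiral, and $m(T)$ is the position where the tail starts.
\end{defn}

Equivalently, the letters of a spiral are distinct and belong to one component, those above the first letter occur in increasing order, and those below it occur in decreasing order. The following properties are immediate.
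\begin{enumerate}[label=(S\arabic*)]
\item A nonempty suffix of a spiral is a spiral. Exchanging the first two letters of a spiral gives a spiral.
\item The signs of a spiral record which letters are new maxima. Hence $k$ given letters from one component form exactly one spiral for each sequence of $k-1$ signs, and spirals with the same signs have their letters in the same relative order. The number of letters below the first letter is the number of negative signs.
\item Let $B$ be a spiral with first letter $b$, and let $x\ne b$. Then $xB$ is a spiral if and only if $x$ belongs to the component of $B$ and no letter of $B$ other than $b$ lies weakly between $x$ and $b$.
\end{enumerate}

\begin{defn}
Suppose the tail of $T$ has signs $(e_1,\ldots,e_{k-1})$. To form $\rho T$, replace the tail by the spiral with the same letters and with signs $(e_{k-1},e_1,\ldots,e_{k-2})$. If $k=1$, set $\rho T=T$.
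\end{defn}

\begin{ex}\label{ex:rot}
Let
\[
T=\young(1238,457,69),\qquad\text{with word }(0,1,2,-1,0,-2,\mathbf{1},\mathbf{3},\mathbf{-1}).
\]
The tail is in bold, and $m(T)=7$. Its signs are $(+,-)$, so $\rho$ replaces it by $(1,-1,3)$. Applying $\tau_7$ and then $\tau_8$ turns this into $(-1,3,1)$. Thus
\[
\tau_8\tau_7\,\rho T=\young(1238,459,67)=\RotSE(T).
\]
\end{ex}

\subsection{Properties of Southeast Rotation}

We need three properties of $\RotSE$. The first says that Example~\ref{ex:rot} is typical.

\begin{prop}\label{prop:factor}
The index $m$ in Definition~\ref{def:rot} is $m(T)$, and
\[
\RotSE(T)=\tau_{n-1}\cdots\tau_{m}\,\rho T.
\]
In particular, $\RotSE(T)$ is standard.
\end{prop}

\begin{prop}\label{prop:signs}
For $1\le i\le n-2$, we have $\eps_i(\RotSE T)=\eps_i(T)$.
\end{prop}

For $V\in\SYT(\sh)$ and $j\in[n]$, put $V^{(j)}=\tau_j\cdots\tau_{n-1}V$. Call $j$ \emph{good} for $V$ if the suffix of $V^{(j)}$ starting at position $j$ is a spiral.

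\begin{prop}\label{prop:inverse}
The map $\RotSE$ is a permutation of $\SYT(\sh)$. If $V=\RotSE(T)$ and $m=m(T)$, then the good indices for $V$ are $m,m+1,\ldots,n$, and $\rho T=V^{(m)}$.
\end{prop}

The proofs use two lemmas.

\begin{lem}\label{lem:rho}
The map $\rho$ is a permutation of $\SYT(\sh)$. It preserves $m=m(T)$ and the letters $T_1,\ldots,T_m$.
\end{lem}

\begin{proof}
The number of negative signs in the tail is unchanged, so by (S2) its first letter $T_m$ is unchanged. If $c$ and $c+1$ both occur in a spiral starting with $T_m$, the one nearer in value to $T_m$ comes first. So $\rho$ preserves the order of the entries in adjacent cells, and $\rho T$ is standard. By (S3), whether the tail can be extended to the left depends only on $T_{m-1}$, $T_m$, and its set of letters. Hence $m(\rho T)=m$, and shifting the signs backward inverts $\rho$.
\end{proof}

\begin{lem}\label{lem:gap}
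Suppose a tableau word ends in $xB$, where $B$ is a spiral with first letter $b$ and the one-letter extension $xB$ is not a spiral. Then $|x-b|\ge2$. Moreover,
\[
\sgn(b'-x)=\sgn(b-x)
\]
for every letter $b'$ of $B$ such that no letter of $B$ lies strictly between $b$ and $b'$. This applies in particular to the second letter of $B$.
\end{lem}

\begin{proof}
If $x$ belongs to another component, use Lemma~\ref{lem:words}(c). Otherwise assume $x>b$, the case $x<b$ being symmetric. By (S3), $B$ has letters above $b$, and the least of them, $c$, satisfies $c\le x$. No $c+1$ precedes $c$ in $B$, so $c\ne x$ by Lemma~\ref{lem:words}(a). Thus $b<c<x$ and $b'\le c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
A cell southeast of a cell holding one of $j,\ldots,n$ also holds one of these entries. So these entries all lie on the southeast boundary exactly when $T_j,\ldots,T_n$ are distinct. In that case, they decrease and then increase along the boundary exactly when the letters of $T_j\cdots T_n$ above $T_j$ occur in increasing order and those below it occur in decreasing order. Hence $m=m(T)$.

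If $m=n$, both sides of the identity are $T$. Otherwise, let the tail have signs $(e_1,\ldots,e_{k-1})$. In $\rho T$, the entry $m$ is still in $Y$. The entries $m+1,\ldots,n$ of $\rho T$ and the entries $m,\ldots,n-1$ of $T$ both form spirals with signs $(e_1,\ldots,e_{k-2})$, so by (S2) they have the same southwest-to-northeast pattern.

Now $\tau_{n-1}\cdots\tau_m$ slides a hole from $Y$ through candidate cells to an exterior corner $X'$. The candidate cells have distinct contents, and each moving entry changes its content by $1$, so the slide preserves this pattern. It remains to show that $X'=X$.

The hole never turns, since a turn would visit two cells of equal content. So $X'$ is weakly due south or due east of $Y$. This suffices unless $Y$ has both a southern and an eastern neighbor. Then $T_m-1$ and $T_m+1$ both occur in the tail, so the second letter of the tail of $\rho T$ is $T_m+e_{k-1}$. The hole therefore moves south if $e_{k-1}=-1$ and east if $e_{k-1}=+1$. In these two cases, the entry $n$ of $T$ occupies the southwesternmost and the northeasternmost candidate cell, respectively. So $X'=X$.
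\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Let $m=m(T)$. The entries below $m$ do not move, and $m,\ldots,n-1$ keep their order by content. This leaves only $i=m-1$. The entry $m$ moves at most one place along the candidate cells, so its new content is a letter $b'$ as in Lemma~\ref{lem:gap}, with $B$ the tail and $x=T_{m-1}$. That lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Fix any $V\in\SYT(\sh)$. The index $n$ is good. For $j\ge2$ we have $V^{(j-1)}=\tau_{j-1}V^{(j)}$, so the suffixes of these two words starting at position $j-1$ differ at most by an exchange of their first two letters. By (S1), $j-1$ is good if and only if this suffix of $V^{(j)}$ is a spiral, and then $j$ is good too. Hence the good indices form an interval $\{m,\ldots,n\}$, and $m$ is the only $j$ with $m(V^{(j)})=j$.

By Proposition~\ref{prop:factor}, $\RotSE(T)=V$ if and only if $\rho T=V^{(m(T))}$. Since $m(\rho T)=m(T)$, this holds if and only if $\rho T=V^{(m)}$, and then $m(T)=m$. By Lemma~\ref{lem:rho}, there is exactly one such $T$.
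\end{proof}

\subsection{Northwest Rotation}

Huang's second operator is the mirror image of the first:
\[
\RotNW(T)=\RotSE(T^\rev)^\rev.
\]
The \emph{head} of $T$ is its longest prefix $T_1\cdots T_\ell$ such that $T_\ell\cdots T_1$ is a spiral. Its length is $\ell(T)=n+1-m(T^\rev)$. Reversing the results above, we find that $\RotNW$ is a permutation of $\SYT(\sh)$ that preserves $\eps_2,\ldots,\eps_{n-1}$, and that
\begin{equation}\label{eq:nw}
\RotNW(T)=\tau_1\cdots\tau_{\ell-1}\,\rho'T,\qquad \ell=\ell(T),
\end{equation}
where $\rho'T=(\rho(T^\rev))^\rev$ agrees with $T$ in positions $\ell,\ldots,n$. Since $\phi^{-1}=\RotSE^{-1}\circ\dem\circ\RotNW$, we also have
\begin{equation}\label{eq:rev}
\phi^{-1}(T^\rev)=(\phi T)^\rev.
\end{equation}

\subsection{A Non-Interference Lemma}

\begin{lem}\label{lem:disjoint}
If $\sh$ is not a connected ribbon, then $\ell(T)<m(T)$ for all $T\in\SYT(\sh)$.
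\end{lem}

\begin{proof}
Suppose $m=m(T)\le\ell(T)$. Then $T_mT_{m-1}\cdots T_1$ and $T_mT_{m+1}\cdots T_n$ are both spirals. So $\sh$ is connected. It therefore contains a $2\times2$ square, and some letter $c$ occurs twice. Spirals have distinct letters, so $c\neq T_m$, and $c$ occurs once on each side of position $m$. If $c>T_m$, neither spiral has a $c+1$ before its $c$, so no $c+1$ lies between the two occurrences. This contradicts Lemma~\ref{lem:words}(a). If $c<T_m$, argue with $c-1$.
\end{proof}

\section{Discussion of Theorem~\ref{thm:main}}\label{sec:disc}

As defined, $\cDes(T)$ requires computing $\phi T$. The proof will show that one pass through the word is enough.

\begin{cor}\label{cor:rule}
Suppose $\sh$ is not a connected ribbon. Let $T\in\SYT(\sh)$, $\ell=\ell(T)$, and $m=m(T)$.
\begin{enumerate}[label=(\alph*)]
\item If $T_1$ and $T_n$ belong to different components, then $n\in\cDes(T)$ if and only if $T_n>T_1$.
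\item Otherwise, start with $h=T_\ell$ and read $T_{\ell+1},\ldots,T_{m-1}$ in order, replacing $h$ by the letter read whenever the two differ by $1$. Then $n\in\cDes(T)$ if and only if the final $h$ exceeds $T_m$.
\end{enumerate}
\end{cor}

\begin{ex}
Take $T$ from Example~\ref{ex:rot}. With bars after the head and before the tail, its word is
\[
(0,1,2\mid -1,0,-2\mid 1,3,-1).
\]
Here $h$ stays equal to $2$, and $2>1$, so $\cDes(T)=\{3,5,8,9\}$. Next,
\[
\phi T=\young(1349,256,78),\qquad\text{with word }(0,-1\mid 1,2,0,1\mid -2,-1,3).
\]
Now $h$ takes the values $-1,0,1$, and $1>-2$. So $\cDes(\phi T)=\{1,4,6,9\}$, which is $\cDes(T)+1$.
\end{ex}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on, $\sh$ is not a connected ribbon, so $n\ge2$. We have seen that $\phi$ is a permutation, and extension holds by definition. The main point that remains is the identity
\begin{equation}\label{eq:key}
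\eps_{n-1}(\phi^{-1}U)=\eps_1(\phi U),\qquad U\in\SYT(\sh).
\end{equation}

\subsection{Proving non-Escherness}

We begin with the easy case of \eqref{eq:key}, handled as in \cite{Hua}.

\begin{lem}\label{lem:apart}
If $U_1$ and $U_n$ belong to different components, then both sides of \eqref{eq:key} equal $\sgn(U_1-U_n)$.
\end{lem}

\begin{proof}
The rotations keep each entry in its component, and promotion shifts the set of entries of each component by $1$ modulo $n$. So the first two letters of $\phi U$ belong to the components of $U_n$ and $U_1$, in that order, and so do the last two letters of $\phi^{-1}U$. Now apply Lemma~\ref{lem:words}(c).
\end{proof}

\begin{prop}\label{prop:escher}
The set $\cDes(U)$ is never $\emptyset$ or $[n]$.
\end{prop}

\begin{proof}
We may assume that the word of $U$ is monotone. Its letters are then distinct, so $\sh$ has no $2\times2$ square and must be disconnected. The extreme contents $U_1$ and $U_n$ then belong to different components. By Lemma~\ref{lem:apart}, $n\in\cDes(U)$ if the word increases, and $n\notin\cDes(U)$ if it decreases.
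\end{proof}

\subsection{Cyclic Rotation of Descents}

In this subsection, $U_1$ and $U_n$ belong to the same component. Put $\ell=\ell(U)$ and $p=m(U)$, so that $\ell<p$ by Lemma~\ref{lem:disjoint}. For $\ell\le j\le p-1$, define
\[
\sigma_j=\eps_j\bigl((\tau_{j-1}\cdots\tau_\ell)(\tau_{j+1}\cdots\tau_{p-1})U\bigr).
\]
Thus one hole slides forward from the end of the head, another slides backward from the start of the tail, and $\sigma_j$ compares their contents when they reach positions $j$ and $j+1$.

\begin{lem}\label{lem:transport}
We have $\sigma_\ell=\sigma_{\ell+1}=\cdots=\sigma_{p-1}$.
\end{lem}

\begin{proof}
For $\ell\le j\le p-2$, let $W=(\tau_{j-1}\cdots\tau_\ell)(\tau_{j+2}\cdots\tau_{p-1})U$. Since $\tau_{j+1}$ commutes with $\tau_\ell,\ldots,\tau_{j-1}$, we have $\sigma_j=\eps_j(\tau_{j+1}W)$. Also $\sigma_{j+1}=\eps_{j+1}(\tau_jW)$. These are equal by Lemma~\ref{lem:three}.
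\end{proof}

\begin{prop}\label{prop:ends}
We have $\eps_{n-1}(\phi^{-1}U)=\sigma_{p-1}$ and $\eps_1(\phi U)=\sigma_\ell$.
\end{prop}

\begin{proof}
Reversal exchanges head and tail, so by \eqref{eq:rev} the second identity is the first one applied to $U^\rev$. To prove the first, let $T=\phi^{-1}U$ and $V=\RotSE(T)$. By \eqref{eq:nw},
\[
V=\dem(\RotNW U)=\tau_{n-1}\cdots\tau_\ell\,\rho'U.
\]
Hence $V^{(j)}=\tau_{j-1}\cdots\tau_\ell\,\rho'U$ for $j\ge\ell$. Since $\rho'U$ agrees with $U$ from position $\ell$ on, the suffix of $V^{(j)}$ starting at position $j$ is $h_jU_{j+1}\cdots U_n$, where
\[
h_\ell=U_\ell,\qquad
h_{j+1}=\begin{cases}U_{j+1}&\text{if }|h_j-U_{j+1}|=1,\\ h_j&\text{otherwise.}\end{cases}
\]
The word $\tau_{j-1}\cdots\tau_\ell U$ has the same suffix, so $\sigma_{p-1}=\sgn(U_p-h_{p-1})$.

Let $m=m(T)$. By Proposition~\ref{prop:inverse}, the good indices for $V$ are $m,\ldots,n$. The index $\ell$ is not good, because $\ell<p$. The index $n-1$ is good, because every $h_j$ belongs to the component of $U_1$, which is that of $U_n$. So $\ell<m\le n-1$. As $m$ is good, $U_{m+1}\cdots U_n$ is a spiral, and therefore $m\ge p-1$.

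The map $\rho$ moves the last sign of the tail to the front, and $\rho T=V^{(m)}$. Thus
\[
\eps_{n-1}(T)=\eps_m(V^{(m)})=\sgn(U_{m+1}-h_m).
\]
For $p-1\le j<m$, the word $U_{j+1}\cdots U_n$ is a spiral with at least two letters, while $h_jU_{j+1}\cdots U_n$ is not a spiral. Lemma~\ref{lem:gap} gives $h_{j+1}=h_j$ and
\[
\sgn(U_{j+2}-h_{j+1})=\sgn(U_{j+1}-h_j).
\]
Chaining these equalities gives $\sgn(U_{m+1}-h_m)=\sgn(U_p-h_{p-1})=\sigma_{p-1}$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:escher}, only equivariance remains. We show that $i\in\cDes(T)$ if and only if $i+1\in\cDes(\phi T)$, with indices modulo $n$.

For $i\le n-2$, Proposition~\ref{prop:signs}, equation \eqref{eq:pro}, and the northwest version of Proposition~\ref{prop:signs} give
\[
\eps_i(T)=\eps_i(\RotSE T)=\eps_{i+1}(\pro\RotSE T)=\eps_{i+1}(\phi T).
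\]
For $i=n-1$, the claim is \eqref{eq:key} with $U=\phi T$. This holds by Lemma~\ref{lem:apart} if $U_1$ and $U_n$ belong to different components, and by Lemma~\ref{lem:transport} and Proposition~\ref{prop:ends} otherwise. For $i=n$, the claim is the definition of $\cDes$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rule}]
Take $U=T$. Part (a) follows from Lemma~\ref{lem:apart}. In part (b), the final $h$ is $h_{p-1}$, and $\eps_1(\phi U)=\sigma_\ell=\sigma_{p-1}=\sgn(U_p-h_{p-1})$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

A spiral of length $k$ can be viewed as a standard tableau of hook shape with $k$ cells: its new maxima form the arm, and its new minima form the leg. In these terms, $\rho$ is promotion of the hook. So $\phi$ is a single backward slide that treats the tail as one hook, passes through the middle of the tableau in the usual way, and treats the head of the resulting tableau as one reversed hook.

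We have kept Huang's map unchanged, and in general its order does not divide $n$ \cite[Section 4]{Hua}. Cyclic descent maps with $\phi^n$ equal to the identity exist whenever $\sh$ is not a connected ribbon \cite[Section 2.3]{ARR}. It would be interesting to find an equally explicit one.

\end{document}
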